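# Classically certifying the output energy of lattice quantum circuits under general local noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical bound on the output energy of a noisy quantum circuit should be valid for that particular circuit and close to the true energy. For weak non-unital noise, no efficient method has been shown to achieve both. In this paper, we construct a point of the Lagrangian dual of Mishra, Frías-Pérez and Trivedi that yields an interval containing the output energy of any nearest-neighbor circuit on a $D$-dimensional lattice, whatever its gates, noise and depth. For a local Hamiltonian on $N$ qubits, we prove that the interval has expected width $O(\epsilon N)$ when otherwise arbitrary gates are interleaved with random single-qubit gates. This holds for every fixed non-unitary single-qubit noise channel, including amplitude damping and dephasing. For depolarizing noise, no randomness is needed. The interval is computed deterministically in time $N\exp[O(\log^{1-\alpha}(1/\epsilon))]$ with $\alpha=1/(2D^2+D)$, which is subpolynomial in $1/\epsilon$. The proof rests on a hypercontractive inequality for random non-unital channels.

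## I. Introduction

Noisy quantum circuits are widely used as heuristics for preparing low-energy states of many-body Hamiltonians. To show that a particular circuit cannot beat a classical heuristic, one needs a rigorous and efficiently computable lower bound on its output energy.

The first such bounds followed from the growth of entropy under depolarizing noise, and they ignore the gates [2–4]. Mishra, Frías-Pérez and Trivedi [1] brought in the gates through a Lagrangian dual, which they evaluated on matrix product operators. Their method has three limitations. It is known to be tight only when these operators are represented exactly, as for Clifford circuits. Its penalty for truncation grows exponentially with the number of qubits at fixed depth. Finally, its extension to non-unital noise requires full Kraus rank and two-qubit gates that preserve the fixed point of the noise. They left noise of lower Kraus rank, such as amplitude damping and dephasing, as an open problem.

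Work on classical simulation has taken two routes. The first gives guarantees for *most* circuits or inputs. Truncated Pauli-path expansions [5, 6] now estimate observables in polynomial time under any non-unitary single-qubit noise and for any connectivity, with high probability over random gates [7, 8]. Samplers for non-unital noise are also known in several regimes [11, 12]. These guarantees do not say whether a given circuit is among the good ones, so they do not bound its energy. Mele *et al.* [9] gave a sufficient condition for success that can be tested on a given circuit. Their test costs $\exp[O(\log^D(1/\epsilon))]$ at precision $\epsilon$, and we know of no proof that typical circuits pass it at weak noise.

The second route gives guarantees for *every* circuit but restricts the noise. Nelson *et al.* [10] compute output marginals in polynomial time for lattice circuits with depolarizing noise beyond a constant depth, and they leave non-unital noise open. Pu *et al.* [11] treat non-unital noise that is close to a reset. Some restriction is expected, since lattice circuits can use weak non-unital noise to run fault-tolerant computations [13, 14].

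In this article, we give a bound that is valid for every lattice circuit under every local noise, and we prove that it is tight for typical circuits at any constant noise rate. The idea is to delay truncation. When part of the Heisenberg-evolved Hamiltonian becomes too large to keep, we evolve it through a few more noisy layers and only then bound its operator norm. These extra layers turn a mean-square estimate into a bound that holds for every state. To our knowledge, this is the first certificate for weak non-unital noise that is proved to be both efficient and tight. Its cost also grows more slowly with $1/\epsilon$ than the proven cost of the estimators in Refs. [7, 8], although those need no lattice.

The combination of coarse-grained clusters with hypercontractivity was introduced for depolarizing noise in Ref. [10], and the suppression of long paths is the mechanism of Refs. [5–7]. The new ingredients here are a hypercontractive inequality for non-unital noise (Lemma 2) and a dual point that can be evaluated in subpolynomial time. All results are analytical.

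## II. Notation

We write $\mathrm{Tr}$ for the trace and $\mathrm{tr}$ for the normalized trace, so that $\mathrm{tr}\,I=1$. Pauli strings are orthonormal for $\langle A,B\rangle=\mathrm{tr}(A^\dagger B)$. The norms $\|A\|_r=(\mathrm{tr}|A|^r)^{1/r}$ are non-decreasing in $r$ and unchanged by tensoring with an identity, and $\|A\|$ is the operator norm. For a random operator, $\|A\|_{L_r}=(\mathbb E\|A\|_r^r)^{1/r}$. The adjoint $\Phi^\dagger$ of a channel is unital and does not increase $\|\cdot\|$.

Lattice distances are $\ell_\infty$ distances. For $\Sigma\subset\mathbb Z^D$, the set $\Sigma^+$ consists of the points within distance 1 of $\Sigma$, so $|\Sigma^+|\le3^D|\Sigma|$. Running times count arithmetic operations and assume random access to the circuit. Constants in $O(\cdot)$ may depend on the parameters $D$, $k$ and $\gamma$ introduced below.

## III. Duality based bounds with local residuals

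### A. Product-operator example

Suppose that a Heisenberg evolution produces the term $A=|0\rangle\langle0|^{\otimes n}$. Since $\|A\|_2=2^{-n/2}$, a mean-square criterion would discard it. This step cannot be certified, because $A$ has expectation 1 in the state $|0\rangle^{\otimes n}$.

Now evolve $A$ through $\tau$ more layers of depolarizing noise with probability $p$. Its operator norm becomes $[(1+(1-p)^\tau)/2]^n$, which is at most $2^{-n/2}$ once $(1-p)^\tau\le\sqrt2-1$. A delay independent of $n$ has made the term provably small.

Under amplitude damping towards $|0\rangle$, the norm stays equal to 1. However, if known bit flips reverse the damping direction on $n'$ of the qubits, one layer reduces the norm to $(1-p)^{n'}$. The delay therefore fails for some circuits and works for most, and computing the norm tells us which case we are in.

### B. General formulation

Consider $N$ qubits at sites of $\mathbb Z^D$. Each layer $t\in\{1,\dots,d\}$ comes with a fixed partition of the qubits into *cells*, which are single sites or nearest-neighbor pairs. The layer applies
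$$\mathcal E_t=\bigotimes_g\Phi_{t,g},$$
where $\Phi_{t,g}$ is a channel on the cell $g$ that includes both the gate and its noise. The input $\rho_0$ is a product state, and $\rho_t=\mathcal E_t(\rho_{t-1})$. The Hamiltonian is
$$H=\sum_{i=1}^{n_H}J_iP_i,\qquad J=\sum_i|J_i|,$$
where each $P_i$ is a Pauli string on at most $k$ qubits, not necessarily near each other. We want to bound $E=\mathrm{Tr}(H\rho_d)$.

As in Ref. [1], Hermitian dual variables $\sigma_1,\dots,\sigma_d$ define the residuals $H_d=H+\sigma_d$ and $H_t=\sigma_t-\mathcal E_{t+1}^\dagger(\sigma_{t+1})$. Any choice of residuals in turn determines the dual variables. For depolarizing noise, the purity bound of Ref. [1] charges $2^{N(1-p)^t/2}\|H_t\|_2$ for the $t$-th residual. We instead split each residual into pieces with small supports.

**Proposition 1.** *Let $H_t=\sum_jA_{t,j}$, with $A_{t,j}$ Hermitian and supported on a set $B_{t,j}$, and let $r\ge2$ be even. Then $|E-\hat E|\le\delta$, where*
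$$\hat E=-\mathrm{Tr}[\rho_0\mathcal E_1^\dagger(\sigma_1)],\qquad \delta=\sum_{t,j}\big(\mathrm{Tr}_{B_{t,j}}A_{t,j}^{\,r}\big)^{1/r}.\tag{1}$$

*Proof.* For $t<d$, we have $\mathrm{Tr}(\rho_tH_t)=\mathrm{Tr}(\rho_t\sigma_t)-\mathrm{Tr}(\rho_{t+1}\sigma_{t+1})$. Summing over $t$ gives $E=\hat E+\sum_t\mathrm{Tr}(\rho_tH_t)$. Each piece satisfies $|\mathrm{Tr}(\rho_tA)|\le\|A\|\le(\mathrm{Tr}_BA^r)^{1/r}$. $\square$

Thus $\hat E-\delta$ bounds from below the dual function of Ref. [1], taken over density matrices and with the purity multipliers set to zero. No purity constraint is used, so Eq. (1) holds for any noise. It remains to find residuals for which $\delta$ is small and computable.

## IV. Delayed-truncation bound

### A. Noise models

The following condition is needed only for tightness. It is closely related to the mean-square contraction used in Ref. [7].

**Definition.** A random channel $\Phi$ on a cell is *$\gamma$-contracting* if every traceless operator $O$ on the cell satisfies
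$$\mathbb E\,\mathrm{tr}\,\Phi^\dagger(O)=0,\qquad \mathbb E\|\Phi^\dagger(O)\|_2^2\le e^{-\gamma}\|O\|_2^2 .\tag{2}$$

Equivalently, in the Pauli basis of the cell with $P_0=I$, the Gram matrix $G_{ab}=\mathbb E\langle\Phi^\dagger(P_a),\Phi^\dagger(P_b)\rangle$ has the form $1\oplus K$ with $0\preceq K\preceq e^{-\gamma}I$. Individual realizations need not be unital. By decreasing $\gamma$, we may assume that $0<\gamma\le1$.

**Lemma 1.** *The following channels are $\gamma$-contracting, with $\gamma>0$ independent of the fixed unitaries that appear in them.*

*(a) Any unitary, followed by depolarizing noise with probability $p>0$ on each qubit.*

*(b) Any unitary, followed by amplitude damping of strength $p\in(0,1)$ on each qubit, with each damping channel conjugated by an independent, uniformly random Pauli operator.*

*(c) Any unitary, then a fixed non-unitary channel $\mathcal N$ on each qubit, then any unitary, then an independent gate from a unitary 2-design on each qubit.*

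The proof is in Appendix A. Case (a) involves no randomness. Case (b) is randomized compiling [18], which leaves the ideal circuit arbitrary. Case (c) places no condition on the Kraus rank or the fixed point of $\mathcal N$.

Case (c) also covers the ordering used in Ref. [1], in which noise follows two-qubit gates and Haar-random single-qubit gates, provided that the random gates are independent. To see this, group each noise layer with the next gate layer. Absorb the last noise layer into $H$, which multiplies $J$ by at most $2^k$ and $n_H$ by at most $4^k$. The first layer is then noiseless, which our main result allows.

**Proposition 2 (main result).** *Fix $D$, $k$ and $\gamma$, and let $\alpha=1/(2D^2+D)$. There is a deterministic algorithm that, given a circuit, $\rho_0$, $H$ and $\epsilon\in(0,1/2]$, outputs $\hat E$ and $\delta$ with the following properties.*

*(i) For every circuit, $|E-\hat E|\le\delta$.*

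*(ii) For every circuit and depth, the running time is $n_H\exp[O(\log^{1-\alpha}(1/\epsilon))]$.*

*(iii) If the channels $\Phi_{t,g}$ with $t\ge2$ are independent and $\gamma$-contracting, then $\mathbb E\,\delta\le\epsilon J$.*

*(iv) There is $d_0=O(\log(1/\epsilon))$ such that, for every circuit with $d>d_0$,*
$$\big\|\mathcal E^\dagger_{d-d_0+1}\cdots\mathcal E^\dagger_d(H)-\hat E\,I\big\|\le\delta .$$

For $n_H,J=O(N)$, Markov's inequality turns (iii) into a certificate of width $1/\mathrm{poly}(N)$, computed in time $N^{1+o(1)}$, for all but a $1/\mathrm{poly}(N)$ fraction of the circuits. On the remaining circuits the interval is wider but still correct. For depolarizing noise there are no exceptional circuits.

Property (iv) shows that the same interval holds for every input state and every choice of the earlier layers, even if these are chosen with knowledge of the last $d_0$ layers.

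### B. Formulation

We construct the residuals for a single Pauli string $P$. For the full Hamiltonian we use $\hat E=\sum_iJ_i\hat E_{P_i}$ and $\delta=\sum_i|J_i|\delta_{P_i}$. The construction has three integer parameters: a block size $L$, a budget $M\ge k$, and an even exponent $r$.

*Blocks.* Divide the layers into $S=\lceil d/L\rceil$ *slabs*, counted from the output. Slab $s$ consists of the layers $t_s<t\le t_{s-1}$, where $t_s=\max(d-sL,0)$. Assign the position $v$ to a cell $\{v\}$ or $\{v,v+e_j\}$. Two cells that share a qubit then have positions within distance 1. The *block* $(s,x)$ is the set of cells in slab $s$ whose position satisfies $\lfloor v/L\rfloor=x$.

*Histories.* Let $Q_g$ be the orthogonal projection onto operators that act as the identity on $g$. Since $\Phi_{t,g}^\dagger$ is unital,
$$\Phi_{t,g}^\dagger=Q_g+\Phi_{t,g}^\dagger(1-Q_g).\tag{3}$$
Expand the evolution of $P$ through slabs $1,\dots,s$ using Eq. (3). A term of this expansion is labeled by its *history* $\omega$, the set of cells at which the second summand is chosen. We call these cells *active* and denote the resulting Hermitian operator by $W_\omega$.

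After a layer has been applied, the operator acts as the identity on every inactive cell of that layer. The map $1-Q_g$ annihilates operators that act as the identity on $g$. Hence, if $W_\omega\ne0$, every active cell in a layer $t<d$ shares a qubit with an active cell in layer $t+1$, and every active cell in layer $d$ meets the support of $P$. Choosing one such parent for each cell makes $\omega$ a forest with at most $k$ roots.

*Footprints.* Let $\Gamma_0=\{\lfloor v/L\rfloor:v\in\mathrm{supp}\,P\}$. For $s\ge1$, let $\Gamma_s$ be the set of $x$ for which block $(s,x)$ contains an active cell. Following parents for at most $L$ steps shows that
$$\Gamma_s\subseteq\Gamma_{s-1}^+\quad\text{for all }s\ge1.\tag{4}$$
We call any set $\Gamma$ of blocks that satisfies Eq. (4) a *footprint*. Its size is $|\Gamma|=\sum_{s\ge1}|\Gamma_s|$. Let $W_{s,\Gamma}$ be the sum of $W_\omega$ over the histories in slabs $1,\dots,s$ that have footprint $\Gamma$.

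*Truncation.* A footprint is *kept* if it has at most $M$ blocks in slabs $1,\dots,S-2$. It is *discarded* if its last nonempty slab $s$ satisfies
$$s\le S-2,\qquad |\Gamma|-|\Gamma_s|\le M<|\Gamma|.$$
Every footprint that is not kept is obtained from exactly one discarded footprint by adding blocks, possibly none, in later slabs. For a discarded $\Gamma$, we delay the truncation by one full slab and define
$$A_\Gamma=\mathcal E^\dagger_{t_{s+1}+1}\cdots\mathcal E^\dagger_{t_s}(W_{s,\Gamma}).\tag{5}$$
By Eq. (4), $A_\Gamma$ is supported on the cells of layer $t_{s+1}+1$ that lie in blocks $(s+1,x)$ with $x\in\Gamma_s^+$. Their union $B_\Gamma$ satisfies
$$|B_\Gamma|\le2(3L)^D|\Gamma|.\tag{6}$$

Grouping the histories by footprint gives the exact identity
$$\mathcal E_1^\dagger\cdots\mathcal E_d^\dagger(P)=\sum_{\Gamma\text{ kept}}W_{S,\Gamma}+\sum_{\Gamma\text{ discarded}}\mathcal E_1^\dagger\cdots\mathcal E^\dagger_{t_{s+1}}(A_\Gamma).\tag{7}$$
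We take the residual $H_t$ to be the sum of the $A_\Gamma$ with $t_{s+1}=t$. By Eq. (7), $-\mathcal E_1^\dagger(\sigma_1)$ is then the sum over kept footprints, and Eq. (1) becomes
$$\hat E_P=\sum_{\Gamma\text{ kept}}\mathrm{Tr}(\rho_0W_{S,\Gamma}),\qquad \delta_P=\sum_{\Gamma\text{ discarded}}\big(\mathrm{Tr}_{B_\Gamma}A_\Gamma^{\,r}\big)^{1/r}.\tag{8}$$

### C. Tightness and running time

We need three lemmas, which are proved in Appendices B–D. The first quantifies the effect of the delay. It extends the hypercontractivity of unital qubit channels [15] to channels that are unital only on average, with a constant that is independent of the number of qubits.

**Lemma 2.** *Let $\mathcal E_1,\dots,\mathcal E_L$ be layers whose cell channels are independent and $\gamma$-contracting. For every fixed operator $O$ and every $2\le r\le2(1+\gamma/7)^L$,*
$$\mathbb E\,\|\mathcal E_1^\dagger\cdots\mathcal E_L^\dagger(O)\|_r\le\|O\|_2 .$$

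The second shows that large footprints are few and have small mean square. Put $\beta=\gamma/2^{D+6}$.

**Lemma 3.** *(a) There are at most $2^{3^D(k+m)}$ footprints of size at most $m$.*

*(b) Suppose that the channels in slabs $1,\dots,s$ are independent and $\gamma$-contracting. If $|\Gamma|=m\ge2^{D+2}k$, then $\|W_{s,\Gamma}\|_{L_2}\le2^me^{-4\beta Lm}$.*

The third bounds the cost.

**Lemma 4.** *For every circuit, $\hat E_P$ and $\delta_P$ can be computed in time $\exp[O(M+rL^DM^{D/(D+1)})]$.*

*Proof of Proposition 2.* Property (i) is Proposition 1. For the other properties, set
$$M=L^{(2D-1)(D+1)},$$
and let $r$ be the smallest even integer with $r\ge2\cdot3^DL^{D-1}/\beta$. Let $L$ be the smallest positive integer for which
$$r\le2(1+\gamma/7)^L,\qquad e^{\beta L}\ge2^{2\cdot3^D+1},\qquad M\ge2^{D+2}k,\qquad 2\beta LM\ge\ln(1/\epsilon).\tag{9}$$
The first three conditions hold for all $L$ above a constant. Since $LM=L^{1/\alpha}$, we obtain $LM=O(\log(1/\epsilon))$ and $M=O(\log^{1-\alpha}(1/\epsilon))$.

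For (ii), note that $rL^D=O(L^{2D-1})=O(M^{1/(D+1)})$. Lemma 4 therefore gives time $e^{O(M)}$ for each term of $H$.

For (iii), consider a discarded footprint of size $m>M$. Slab $s+1\le S-1$ consists of $L$ layers and does not contain layer 1. Its channels are independent of $W_{s,\Gamma}$. Conditioning on $W_{s,\Gamma}$ and applying Lemma 2 gives
$$\mathbb E\big(\mathrm{Tr}_{B_\Gamma}A_\Gamma^{\,r}\big)^{1/r}=2^{|B_\Gamma|/r}\,\mathbb E\|A_\Gamma\|_r\le2^{|B_\Gamma|/r}\,\|W_{s,\Gamma}\|_{L_2}.$$
By Eq. (6) and the choice of $r$, we have $2^{|B_\Gamma|/r}\le e^{\beta Lm}$. Lemma 3, the inequality $k\le m$ and Eq. (9) then give
$$\mathbb E\,\delta_P\le\sum_{m>M}2^{3^D(k+m)}\,2^m\,e^{-3\beta Lm}\le\sum_{m>M}e^{-2\beta Lm}\le e^{-2\beta LM}\le\epsilon .$$
Summing over the terms of $H$ proves (iii).

For (iv), let $d_0=(M+2)L$. If $d>d_0$, then $S-2\ge M+1$. By Eq. (4), an empty slab is followed only by empty slabs. Hence every kept footprint is empty from slab $M+1$ onwards, so its contribution is a multiple of the identity. Likewise, every discarded footprint has $s\le M+1$. Stopping the expansion (7) after slab $M+2$, we find that $\mathcal E^\dagger_{d-d_0+1}\cdots\mathcal E_d^\dagger(P)-\hat E_PI$ is a sum of images of the $A_\Gamma$ under adjoints of channels. Its operator norm is therefore at most $\delta_P$. $\square$

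### D. Large systems

For extensive Hamiltonians, the circuits with a wide interval are exponentially rare. Intersect the interval for each $P_i$ with $[-1,1]$. The resulting interval for $E$ is still valid, and its half-width is at most $\bar\delta=\sum_i|J_i|\min(1,\delta_{P_i})$.

**Proposition 3.** *Assume the hypothesis of Proposition 2(iii). Suppose that $|J_i|\le1$ and that each qubit appears in at most $\kappa$ terms. Then*
$$\Pr[\bar\delta>2\epsilon J]\le\exp\!\left(-\frac{2\epsilon^2J}{k\kappa(4d_0+1)^D}\right).$$

*Proof.* The number $\delta_{P_i}$ depends only on the channels in the last $d_0$ layers that lie within distance $d_0$ of the support of $P_i$. Join two terms if their supports are within distance $2d_0$. This is a dependency graph for the summands of $\bar\delta$, and its chromatic number is at most $\chi=k\kappa(4d_0+1)^D$. Janson's form of Hoeffding's inequality [19] states that a sum of such variables, with values in $[0,|J_i|]$, exceeds its mean by $u$ with probability at most $\exp[-2u^2/(\chi\sum_iJ_i^2)]$. Take $u=\epsilon J$, and use $\mathbb E\,\bar\delta\le\epsilon J$ and $\sum_iJ_i^2\le J$. $\square$

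At fixed $\epsilon$ and $J=\Theta(N)$, the energy density is thus certified in time linear in $n_H$ for all but a fraction $e^{-\Omega(N)}$ of the circuits.

## V. Conclusion and outlook

We have shown that the dual approach of Ref. [1] can be made provably tight on lattices of any dimension. Delayed truncation gives two-sided bounds that hold for every circuit and need no purity constraint. They are tight for every depolarized circuit, and for typical circuits under every non-unitary single-qubit noise channel. In these settings, if a classical method beats the circuit by an inverse-polynomial margin, that fact can be certified efficiently.

Several limitations remain. Our constants are large and grow quickly with $D$ and $1/\gamma$, so we make no claim about practical performance. We also do not claim that the exponent $\alpha$ is optimal. Beyond depolarizing noise, our examples use independent random gates or twirls. The fault-tolerant constructions of Refs. [13, 14] indicate that some such assumption is necessary, but it would be useful to allow parameters shared between gates. Finally, the step from Schatten norms to operator norms uses the slow growth of light cones. Whether typical circuits of arbitrary connectivity have efficient, tight certificates remains open.

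## Appendix A: Proof of lemma 1

The Gram matrix of a tensor product of independent channels is the tensor product of their Gram matrices, so the form $1\oplus K$ with $K\preceq e^{-\gamma}I$ is preserved. A unitary applied before a channel does not change its Gram matrix. We can therefore ignore the initial unitary in every case, and it suffices to treat one qubit in (a) and (b).

*(a)* Here $K=(1-p)^2I$.

*(b)* Conjugation by a uniformly random Pauli operator multiplies distinct $P_a$ by uncorrelated signs. Hence $G$ is diagonal, with $G_{aa}=\|\mathcal N^\dagger(P_a)\|_2^2$. For amplitude damping, $\mathcal N^\dagger(X)=\sqrt{1-p}\,X$, $\mathcal N^\dagger(Y)=\sqrt{1-p}\,Y$ and $\mathcal N^\dagger(Z)=(1-p)Z+pI$. Thus $\|K\|=\max\{1-p,\,1-2p(1-p)\}<1$.

*(c)* Let $U$ be the second unitary, and let $\mathcal M$ be the tensor product of $\mathcal N$ over the cell. Averaging over the single-qubit 2-designs makes $G$ diagonal. The entry for a Pauli string with support $\Sigma$ is the mean of $\|\mathcal M^\dagger(U^\dagger P'U)\|_2^2$ over all Pauli strings $P'$ with support $\Sigma$. Each of these numbers is at most 1. We show that their mean is less than 1 for every $U$ and every nonempty $\Sigma$. Compactness of the unitary group then gives a bound independent of $U$.

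Suppose that the mean equals 1. Two of the strings anticommute, so there are anticommuting Hermitian unitaries $A,B$ whose images $A'=\mathcal M^\dagger(A)$ and $B'=\mathcal M^\dagger(B)$ have $\|\cdot\|_2$ norm 1. Being Hermitian contractions, $A'$ and $B'$ are unitary.

We use the standard multiplicative-domain argument [21]. If $F_\mu$ are Kraus operators of $\mathcal M$, then
$$\sum_\mu(AF_\mu-F_\mu A')^\dagger(AF_\mu-F_\mu A')=I-A'^2=0 .$$
Hence $AF_\mu=F_\mu A'$, and likewise $BF_\mu=F_\mu B'$. It follows that $A'$ and $B'$ anticommute, and that both commute with every $F_\mu^\dagger F_\nu$.

Let $f_i$ be Kraus operators of $\mathcal N$. The span of the $f_i^\dagger f_j$ contains $I$ and is closed under adjoints. If it contained only scalars, all $f_i$ would be proportional to one unitary. It therefore contains a non-scalar Hermitian operator $T$. Both $A'$ and $B'$ commute with $T$ on each qubit of the cell, so both are diagonal in the product eigenbasis of $T$. Two unitaries cannot both commute and anticommute, which is the desired contradiction. $\square$

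## Appendix B: Proof of lemma 2

Bounded random matrices form a von Neumann algebra with trace $\mathbb E\,\mathrm{tr}$ and norms $\|\cdot\|_{L_q}$. We use two published facts about such algebras.

* **Ricard–Xu inequality** [16]. If $\mathcal C$ is a trace-preserving conditional expectation and $2\le q<\infty$, then
$$\|x\|_{L_q}^2\le\|\mathcal Cx\|_{L_q}^2+(q-1)\|x-\mathcal Cx\|_{L_q}^2 .\tag{B1}$$
* **Complex interpolation** [20]. For $1/q=(1-\vartheta)/q_0+\vartheta/q_1$, the space $L_q$ is isometrically the interpolation space of $L_{q_0}$ and $L_{q_1}$. The same holds for finite $\ell_2$ direct sums of these spaces. A linear map with norms $C_0$ and $C_1$ at the endpoints has norm at most $C_0^{1-\vartheta}C_1^\vartheta$.

Inequalities of the type (B1) were applied to random matrices and to qubit subsystems in Ref. [17].

Put $c=\gamma/7$ and $q=2(1+c)$. We first show that one layer $\mathcal E$ satisfies
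$$\|\mathcal E^\dagger(O)\|_{L_q}\le\|O\|_2\tag{B2}$$
for every fixed $O$. The proof is by induction on the number of cells, and the case of no cells is trivial. Write $\mathcal E=\Phi\otimes\mathcal E'$ and $O=\sum_aP_a\otimes O_a$, where $P_a$ runs over the Pauli basis of the first cell. With $y_a=\mathcal E'^\dagger(O_a)$,
$$\mathcal E^\dagger(O)=I\otimes y_0+\mathcal T(y),\qquad \mathcal T(y)=\sum_{a\ne0}\Phi^\dagger(P_a)\otimes y_a .$$

Regard $\mathcal T$ as a linear map on arbitrary tuples of random matrices $y_a$ that are functions of $\mathcal E'$. By independence and Eq. (2),
$$\|\mathcal T(y)\|_{L_2}^2=\sum_{a,b\ne0}K_{ab}\,\mathbb E\langle y_a,y_b\rangle\le e^{-\gamma}\sum_{a\ne0}\|y_a\|_{L_2}^2 .$$
The sum defining $\mathcal T$ has at most 15 terms, and $\|\Phi^\dagger(P_a)\|\le1$. Hence
$$\|\mathcal T(y)\|_{L_\infty}^2\le16\sum_{a\ne0}\|y_a\|_{L_\infty}^2 .$$
Interpolating with $\vartheta=c/(1+c)$ gives
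$$\|\mathcal T(y)\|_{L_q}^2\le\big(e^{-\gamma}16^c\big)^{1/(1+c)}\sum_{a\ne0}\|y_a\|_{L_q}^2 .$$
The prefactor is at most $1/(q-1)$. Indeed, $q-1\le e^{2c}$, and $2c(1+c)+c\ln16\le7c=\gamma$.

Let $\mathcal C$ average over $\Phi$ and replace the first cell by its normalized partial trace. The first condition in Eq. (2) gives $\mathcal C\,\mathcal T(y)=0$. Equation (B1) and the induction hypothesis now yield
$$\|\mathcal E^\dagger(O)\|_{L_q}^2\le\sum_a\|y_a\|_{L_q}^2\le\sum_a\|O_a\|_2^2=\|O\|_2^2,$$
which proves Eq. (B2).

Every realization also satisfies $\|\mathcal E^\dagger(O)\|\le\|O\|$. Interpolating between this bound and Eq. (B2), and then using Jensen's inequality, we obtain for all $u\ge2$
$$\mathbb E\|\mathcal E^\dagger(O)\|_{(1+c)u}\le\|\mathcal E^\dagger(O)\|_{L_{(1+c)u}}\le\|O\|_u .$$
Apply this to the $L$ layers in turn, each time conditioning on the layers already applied. This proves the lemma for $r=2(1+c)^L$. Smaller $r$ follow from monotonicity of the norms. $\square$

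## Appendix C: Proof of lemma 3

*(a)* Encode $\Gamma_1,\Gamma_2,\dots$ in order, stopping at the first empty set. By Eq. (4), $\Gamma_s$ is specified by at most $3^D|\Gamma_{s-1}|$ bits once $\Gamma_{s-1}$ is known. This is a prefix-free code, and footprints of size at most $m$ have codewords of length at most $3^D(k+m)$.

*(b)* We first bound the number of active cells. Place a cell of layer $t$ with position $v$ at the point $(d-t,v)\in\mathbb Z^{D+1}$. Blocks are then cubes of side $L$. A history with $W_\omega\ne0$ is a forest of at most $k$ trees whose edges have length 1.

A tree with $w$ vertices is covered by a walk with $2w-1$ vertices. Cut this walk into at most $2w/L+1$ pieces of at most $L$ vertices each. Each piece has diameter less than $L$ and so meets at most $2^{D+1}$ blocks. A history with footprint of size $m$ therefore satisfies $m\le2^{D+1}(2|\omega|/L+k)$. For $m\ge2^{D+2}k$, this gives
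$$|\omega|\ge Lm/2^{D+3}.\tag{C1}$$

Next, define
$$F(z)=\sum_{\omega\text{ with footprint }\Gamma}z^{|\omega|}W_\omega ,$$
so that $F(1)=W_{s,\Gamma}$. For any subset $\Gamma'\subseteq\Gamma$, let $F_{\Gamma'}(z)$ be the same sum taken over all histories whose active cells lie in blocks of $\Gamma'$. By inclusion–exclusion,
$$F(z)=\sum_{\Gamma'\subseteq\Gamma}(-1)^{m-|\Gamma'|}F_{\Gamma'}(z).$$

The operator $F_{\Gamma'}(z)$ is obtained from $P$ by applying $Q_g+z\,\Phi^\dagger_{t,g}(1-Q_g)$ at the cells of $\Gamma'$ and $Q_g$ at all other cells. These maps have Gram matrices $1\oplus|z|^2K$ and $1\oplus0$, respectively. Both are at most the identity when $|z|=e^{\gamma/2}$. By independence within a layer, the same holds for the Gram matrix of the whole layer. By independence between layers, no layer increases the $L_2$ norm. Hence $\|F_{\Gamma'}(z)\|_{L_2}\le\|P\|_2=1$, and $\|F(z)\|_{L_2}\le2^m$ on the circle $|z|=e^{\gamma/2}$.

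By Eq. (C1), $F(z)/z^{w}$ is a polynomial with values in the Hilbert space $L_2$, where $w=\lceil Lm/2^{D+3}\rceil$. The maximum principle gives
$$\|F(1)\|_{L_2}\le2^me^{-\gamma w/2}\le2^me^{-4\beta Lm}.\qquad\square$$

## Appendix D: Proof of lemma 4

By Eq. (4) and $M\ge k$, every kept or discarded footprint has at most $(1+3^D+9^D)M$ blocks. The encoding in Appendix C lists these footprints in time $e^{O(M)}$. It remains to evaluate one summand of Eq. (8).

*The networks.* In the Pauli basis, the circuit is a tensor network whose wires have dimension 4. A cell carrying $Q_g$ fixes all its wires to the identity index and then drops out. The summand vanishes if a non-identity factor of $P$ enters such a cell. Thus only the blocks of $\Gamma$ remain in $W_{s,\Gamma}$.

Contract the cells of each remaining block in two ways: once with $\Phi^\dagger_{t,g}$ at every cell, and once with $Q_g$ at every cell. By Eq. (3), the difference of the two tensors is the sum over all choices with at least one active cell in that block. We use this difference as the tensor of the block.

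A block has $O(L^D)$ external wires. Its first and last layers contribute $O(L^D)$, and its sides contribute $O(L^{D-1})$ per layer. Contracting layer by layer computes its tensor in time $e^{O(L^D)}$.

For a kept footprint, we close any wires that reach time 0 with the product state $\rho_0$. For a discarded footprint, we add the blocks $(s+1,x)$ with $x\in\Gamma_s^+$, using $\Phi_{t,g}^\dagger$ at every cell. This gives a network for $A_\Gamma$. To obtain $\mathrm{Tr}_{B_\Gamma}A_\Gamma^r$, take $r$ copies of it and close the $r$ wires of each qubit of $B_\Gamma$ with the tensor $\mathrm{Tr}(P_{a_1}\cdots P_{a_r})$. Then merge the $r$ copies of each block, together with its closing tensors, into a single node.

In both cases we obtain a closed network with $n=O(M)$ nodes at distinct points of $\mathbb Z^{D+1}$. Its wires join nodes at distance 1, and each node has at most $b=O(rL^D)$ wires.

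*Contraction.* We use a standard shifting and separator argument [22]. Let $\ell=\lceil n^{1/(D+1)}\rceil$. For each of the $D+1$ axes, choose a residue modulo $\ell$ such that at most $n/\ell$ nodes have their coordinate in that residue class. Sum explicitly over the values of all wires attached to these nodes. This sum has at most $4^{(D+1)bn/\ell}$ terms.

For each term, the other nodes fall into disconnected boxes of side less than $\ell$. In each box, absorb the nodes in lexicographic order. Only absorbed nodes in the current or previous hyperplane can have open wires, so at most $2b\ell^D$ wires are open at any time. The total cost is
$$\exp\big[O(bn/\ell+b\ell^D)\big]=\exp\big[O(rL^DM^{D/(D+1)})\big].$$
Multiplying by the number of footprints proves the lemma. $\square$

With the parameters of Eq. (9), each network evaluates a polynomial of degree $\mathrm{polylog}(1/\epsilon)$ in $\mathrm{polylog}(1/\epsilon)$ entries of the input. For rational data, it can therefore be contracted exactly with polynomial overhead in the bit length. Rounding the $r$-th roots upwards keeps the certificate rigorous.
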